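# Exact Weak-Coupling Results for the Scaling of Self-Avoiding Tethered Membranes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Edwards model of self-avoiding polymerized membranes is solved in its continuum limit directly at internal dimension $D=2$, for every space dimension $d\ge2$. No $\varepsilon$-expansion is used. The free energy, the force-extension curve and the two-point function are obtained in closed form, with proven error bounds. The size exponent of the continuum theory is $\nu=1$, whereas the two-loop extrapolations give about $0.85$ for $d=3$ and $4/d$ for large $d$. At fixed small coupling $b$, flatness is proved nearly up to the Ginzburg length, and the standard theory of the flat phase extends it to all scales. The induced bending rigidity, $\ln(1/b)/16\pi$, grows as self-avoidance is weakened.

## 1 Introduction

A tethered membrane is a two-dimensional network of fixed connectivity fluctuating in $d$-dimensional space [1, 2]. Without bending rigidity or steric interactions, a piece of internal size $L$ has a radius of order $\sqrt{\ln L}$. Self-avoidance is therefore relevant in every dimension, and it swells the radius to $L^\nu$. The basic question is whether the membrane remains crumpled ($\nu<1$) or becomes flat ($\nu=1$).

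Analytical work has mostly favored crumpling. Flory's argument gives $\nu=4/(d+2)$ [2], and the Gaussian variational method gives $\nu=4/d$ [3]. The renormalization group treats manifolds of internal dimension $D<2$ by an expansion in $\varepsilon=2D-d(2-D)/2$ [4, 5]. Wiese and David carried it to two loops [6] and found $\nu\approx0.85$ for membranes in $d=3$. These estimates require an extrapolation to $\varepsilon=4$. Pinnow and Wiese later summed the perturbation series at $D=2$, but for a membrane repelled by one fixed point [7]. Mueller and Neuman proved $\nu=1$, up to logarithms, for $d=2$ and left $d>2$ open [8].

Simulations in $d=3$ find a flat phase [9], which Abraham and Nelson attributed to a rigidity induced by excluded volume [10]. One might expect weak self-avoidance to restore the crumpled phase. Kantor and Kremer [11], and recently Chen, Gandikota, Kim and Cacciuto [12], gave numerical evidence that it does not. Reference [12] also estimates the size of the sheet, assuming that it is flat. For $d\ge5$, simulations with strong self-avoidance find crumpling [13].

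Here we treat the full self-avoiding model at $D=2$. This goes beyond the earlier work in three respects:

(1) The exponent of the continuum theory is obtained exactly, together with the whole crossover function. It is $\nu=1$ for all $d\ge2$.

(2) Flatness is derived, with no ansatz for the state of the membrane.

(3) The elastic constants generated by self-avoidance are calculated. They show why weakening the interaction does not crumple the membrane.

The mechanism is simple. Short wavelengths smear the contact interaction into a Gaussian whose width diverges logarithmically, as in the problem of [7]. The long wavelengths then behave classically, as in a Kac limit [14]. A Gaussian is a convex function of the *squared* distance, and this forces the classical ground state to be flat. The combination of such convexity with a Fourier inequality was used in [15] to show that circles minimize certain energies of closed curves. We adapt it to a fluctuating surface.

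Section 2 defines the model and states the results. Section 3 collects the tools. Sections 4 and 5 bound the free energy from both sides, and section 6 extracts the geometry from the two bounds. These sections and the appendices are complete proofs. Section 7 treats arbitrarily large distances at fixed coupling. It relies on perturbation theory and on published results for the flat phase, and is not mathematically rigorous.

## 2 The Model and its Continuum Limit

### 2.1 Definitions

Monomers are labeled by $x\in\Lambda=\{1,\dots,L\}^2$, and $N=L^2$. Their positions are $r(x)\in\mathbb R^d$. The boundary is free and the center of mass is at the origin. With $k_BT=1$,

$$
\mathcal H=\frac12\sum_{\rm bonds}(\nabla r)^2+V-\tau T,\qquad V=\frac b2\sum_{x\ne y}v\big(r(x)-r(y)\big),\qquad T=\sum_{\rm bonds}\nabla X\cdot\nabla r .\tag{2.1}
$$

The function $v$ is any regularized $\delta$-distribution: non-negative, even, bounded, compactly supported and of integral one. The field $X(x)=(x_1-\frac{L+1}2,\,x_2-\frac{L+1}2,\,0,\dots,0)$ is the flat embedding. The term $\tau T$ reduces to forces on the boundary, so $\tau$ is an applied tension.

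Let $P$ be the Gibbs measure and $P_0$ the Gaussian measure at $b=\tau=0$, with averages $\langle\cdot\rangle$ and $\langle\cdot\rangle_0$. The free energy per monomer is $f=-N^{-1}\ln\langle e^{-V+\tau T}\rangle_0$. We define

$$
\sigma^2=\frac{\ln(1/b)}{4\pi},\qquad \zeta^4=\frac b2\,(2\pi\sigma^2)^{1-d/2},\qquad \ell=\frac\sigma\zeta,\qquad \eta=\frac{\ln\ln(1/b)}{\ln(1/b)} .\tag{2.2}
$$

It will turn out that $\sigma$ is the thickness of the membrane and $\zeta$ its spontaneous extension per bond. Self-avoidance sets in at the internal length $\ell$. The small parameter is $\eta$, which is of order $\sigma^{-2}\ln\sigma$.

For lattice spacing $a$, the bare coupling of the continuous Edwards model is proportional to $b/a^4$. Removing the cutoff at fixed crossover length $a\ell$ therefore means $b\to0$, with internal distances measured in units of $\ell$. The renormalized field is $r/\sigma$. As in renormalized field theory, we read off $\nu$ from the large-distance behavior after the cutoff has been removed.

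We extend every configuration to $\mathbb Z^2$ by reflections in the sides of $\Lambda$, which gives period $2L$. The symbol $\langle\!\langle\cdot\rangle\!\rangle$ denotes the thermal average combined with the average of $x$ over one period. We write

$$
\|\phi\|^2=\langle\!\langle|\phi|^2\rangle\!\rangle,\qquad \delta_z\phi(x)=\phi(x+z)-\phi(x),\qquad G(z)=\|\delta_zr\|^2 .
$$

The reflections affect only the fraction $O(|z|/L)$ of pairs that straddle the boundary.

### 2.2 The statements to be proved

Throughout, $b$ is sufficiently small, $0\le\tau\le\zeta$, and $L\to\infty$ is taken first. The constants $C$, $c$ and those implied by $O(\cdot)$ depend only on $d$ and $v$. Define $\xi\in[\zeta,2\zeta]$ and $f_0$ by

$$
\xi-\frac{\zeta^4}{\xi^3}=\tau,\qquad f_0=\xi^2+\frac{\zeta^4}{\xi^2}-2\tau\xi .\tag{2.3}
$$

We shall prove that

$$
f=f_0+O(\eta\zeta^2).\tag{2.4}
$$

For $\tau>0$, the whole membrane satisfies

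$$
\|r-\xi X\|^2\le C\,\frac{\eta\zeta}{\tau}\,(\zeta L)^2 .\tag{2.5}
$$

For $\tau=0$ and $|z|\ge\ell/\sigma$,

$$
G(z)=\big(d\sigma^2+\zeta^2z^2\big)\Big[1+O\big(\sqrt\eta+\eta z^2/\ell^2\big)\Big].\tag{2.6}
$$

For $\tau=0$ there are also tangent fields $t_1(x),t_2(x)$ such that, for all $z$,

$$
\langle\!\langle|t_i\cdot t_j-\delta_{ij}|\rangle\!\rangle\le C\sqrt\eta,\qquad \|\delta_zt_i\|^2\le C\eta\frac{z^2}{\ell^2},\qquad \|\delta_zr-\zeta z_it_i\|^2\le C\sigma^2\Big(1+\eta\frac{z^4}{\ell^4}\Big).\tag{2.7}
$$

Thus a typical patch of internal size between $\ell$ and $\ell/\sqrt\eta$ is a plane sheet of thickness $\sigma$.

## 3 Strategy and Tools

A stretched trial state gives an upper bound on $f$. We then find a lower bound equal to the same value plus non-negative terms that measure stretching and bending. These terms must therefore be small.

### 3.1 Normal modes

The orthonormal eigenfunctions of the Laplacian on $\Lambda$ are proportional to $\prod_i\cos k_i(x_i-\frac12)$, with $k_i=\pi n_i/L$ and $0\le n_i<L$. The eigenvalues of $-\Delta$ are $\lambda_k=2\sum_i(1-\cos k_i)$. The mode $k=0$ is omitted. For a field with amplitudes $\phi_k$,

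$$
\|\delta_z\phi\|^2=\frac1N\sum_k\omega_k(z)\langle|\phi_k|^2\rangle,\qquad \omega_k(z)=2(1-\cos k_1z_1\cos k_2z_2).\tag{3.1}
$$

As $L\to\infty$, the sum $N^{-1}\sum_k$ becomes $\int_k=\int_{[-\pi,\pi]^2}d^2k/(2\pi)^2$. We also note that $\sum_k\lambda_k|X_k|^2=2L(L-1)\le2N$.

### 3.2 Relative entropy

Let $S(P')=\int dP'\ln(dP'/dP_0)$. The Gibbs variational principle states that

$$
Nf=\min_{P'}\big[S(P')+\langle V-\tau T\rangle_{P'}\big],\tag{3.2}
$$

with the minimum at $P'=P$. We write $S=S(P)$ and use three standard facts [16]:

- Relative entropy obeys the chain rule, and so cannot increase when variables are discarded.
- Relative to a product measure, it is at least the sum of the relative entropies of the marginals.
- If one law has entropy $s$ relative to another, the two averages of a function with values in $[0,1]$ differ by at most $\sqrt{s/2}$ (Pinsker's inequality).

Put $s_k=\lambda_k\langle|r_k-\langle r_k\rangle|^2\rangle/d$. The modes are independent under $P_0$, and a Gaussian has maximal entropy at given variance. Hence

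$$
S\ge\frac12\sum_k\lambda_k|\langle r_k\rangle|^2+\frac d2\sum_k\Psi(s_k),\qquad \Psi(s)=s-1-\ln s .\tag{3.3}
$$

From $\ln\sqrt s\le\sqrt s-1$ we get

$$
\Psi(s)\ge(\sqrt s-1)^2,\qquad s\le2+2\Psi(s).\tag{3.4}
$$

### 3.3 Separation of the short wavelengths

Choose $m=\lfloor\ell\,\sigma^{-d-5}\rfloor$. Let $g(y)$ be the Dirichlet Green function of the square $|y|_\infty<m$ with source at the origin, extended by zero. Then $-\Delta g=\delta_0-h$, where $h$ is a probability distribution on $|y|_\infty=m$ with the symmetries of the square. We split the field as

$$
u(x)=\sum_yh(y)\,r(x+y),\qquad \psi(x)=r(x)-u(x).\tag{3.5}
$$

In modes, $u_k=\hat h_kr_k$, where $\hat h_k=\sum_yh(y)\cos k_1y_1\cos k_2y_2$.

Suppose that the closed square around $x$ lies in $\Lambda$. Summation by parts gives $\psi(x)=\sum\nabla g(\cdot-x)\,\nabla r$. Under $P_0$, the covariance of $\psi(x)$ with $r(y)-r(y')$ is therefore $g(y-x)-g(y'-x)$ for each component. Consequently $\psi(x)$ has variance $g(0)$ per component. It is independent of all differences of $r$ outside the open square.

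By appendix A, $2g(0)=\sigma^2(1+O(\eta))$. From now on we redefine

$$
\sigma^2=2g(0)
$$

and recompute $\zeta,\ell,\xi$ accordingly. They change by relative amounts $O(\eta)$, which the error terms in (2.4)–(2.7) absorb. Appendix A also gives

$$
0\le1-\hat h_k\le\tfrac12m^2\lambda_k,\qquad \int_k\frac{\hat h_k^2}{\lambda_k+\ell^{-2}}\le C\ln\sigma .\tag{3.6}
$$

Finally, let $\gamma_s$ be the centered Gaussian density on $\mathbb R^d$ with variance $s$ per component. Since $v$ is even,

$$
(v*\gamma_s)(y)=\gamma_s(y)\int d^dy'\,v(y')\,e^{-y'^2/2s}\cosh(y\cdot y'/s).
$$

The compact support of $v$ then implies

$$
e^{-C/s}\gamma_s(y)\le(v*\gamma_s)(y)\le e^{Cy^2/s^2}\gamma_s(y).\tag{3.7}
$$

## 4 Free Energy, Upper Bound

In (3.2) take for $P'$ the measure $P_0$ shifted by $\xi X$, a trial state also used in [8]. Then $S(P')/N\to\xi^2$ and $\langle T\rangle_{P'}/N\to2\xi$. The interaction gives

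$$
\frac{\langle V\rangle_{P'}}N\to\frac b2\sum_{z\ne0}(v*\gamma_{\rho(z)})(\xi z),\tag{4.1}
$$

where $\rho(z)=\pi^{-1}\ln|z|+O(1)$ is the variance of one component of $\delta_zr$ on the infinite lattice. The limit follows by dominated convergence, since the variance in $\Lambda$ is at most $|z_1|+|z_2|$.

Note that $b$ is of order $\zeta^2\sigma^d/\ell^2$. We split the sum into three regions.

- The region $|z|\le m$ contributes at most $Cbm^2\le C\eta\zeta^2$.
- For $m<|z|\le\ell\sigma$ we have $\rho(z)=\sigma^2(1+O(\eta))$. By (3.7), the contribution is at most
$$
(1+C\eta)\,\frac b2(2\pi\sigma^2)^{-d/2}\,\frac{2\pi\sigma^2}{\xi^2}=(1+C\eta)\frac{\zeta^4}{\xi^2}.
$$
- For $|z|>\ell\sigma$ we have $\sigma^2/2\le\rho(z)\le2\sigma^2|z|/\ell$. The summand is at most $C\sigma^{-d}e^{-|z|/8\ell}$, so the contribution is at most $C\zeta^2\sigma e^{-\sigma/8}$.

Altogether,

$$
f\le f_0+C\eta\zeta^2 .\tag{4.2}
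$$

This already constrains the true Gibbs measure. By (3.3) and the Schwarz inequality, $|\langle T\rangle|\le2\sqrt{NS}$. Hence $S+\langle V\rangle\le C\zeta^2N+2\zeta\sqrt{NS}$, and since $V\ge0$,

$$
S\le C\zeta^2N,\qquad \langle V\rangle\le C\zeta^2N .\tag{4.3}
$$

## 5 Free Energy, Lower Bound

### 5.1 Smearing of the contact interaction

By (4.3), the relative entropy available to a square of side $m$ is of order $m^2\zeta^2\ll1$. We use this to show that $\psi$ stays almost free in the interacting theory.

Let $A=\{z:\ |z|_\infty>2m,\ |z|\le\ell\sigma\}$ and fix $z\in A$. A primed sum runs over those $x$ for which the closed squares around $x$ and $x+z$ lie in $\Lambda$. The two squares belonging to $x$ meet those of fewer than $n=3(4m+1)^2$ other points. We can thus divide the points into $n$ classes, such that all squares within a class are disjoint.

Fix one class. Under $P_0$ the variables $\delta_z\psi(x)$ of the class are independent, with law $\gamma_{\sigma^2}$. They are also independent of the family $\mathcal U$ of all $\delta_zu(x)$ of the class.

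Now consider the conditional law of $\delta_z\psi(x)$ given $\mathcal U$ under $P$. Let $S_x$ be its entropy relative to $\gamma_{\sigma^2}$, averaged over $\mathcal U$. By the first two facts of section 3.2, the $S_x$ of one class add up to at most $S$. Since $\delta_zr=\delta_zu+\delta_z\psi$, Pinsker's inequality gives

$$
\big|\langle v(\delta_zr(x))\rangle-\langle(v*\gamma_{\sigma^2})(\delta_zu(x))\rangle\big|\le C\sqrt{S_x}.
$$

We sum over all classes and apply the Schwarz inequality:

$$
\frac1N{\sum_x}'\big|\langle v(\delta_zr)\rangle-\langle(v*\gamma_{\sigma^2})(\delta_zu)\rangle\big|\le C\sqrt{nS/N}\le Cm\zeta .\tag{5.1}
$$

After summation over $A$, the resulting error in $\langle V\rangle/N$ is at most

$$
Cb\,\ell^2\sigma^2\,m\zeta\le C\zeta^2\sigma^{d+3}m/\ell\le C\zeta^2/\sigma^2 .
$$

All other pairs may be dropped from a lower bound, because $v\ge0$. Next we apply (3.7). By (4.3), its factor $e^{-C/\sigma^2}$ costs another $C\zeta^2/\sigma^2$. Since $A$ is reflection symmetric, the primed average may be replaced by $\langle\!\langle\cdot\rangle\!\rangle$ as $L\to\infty$. We obtain

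$$
\frac{\langle V\rangle}N\ge\frac{\zeta^4}{2\pi\sigma^2}\sum_{z\in A}\langle\!\langle e^{-Y_z}\rangle\!\rangle-C\eta\zeta^2,\qquad Y_z=\frac{|\delta_zu|^2}{2\sigma^2}.\tag{5.2}
$$

### 5.2 Convexity in the squared distance

Introduce

$$
\ell_\xi=\frac\sigma\xi\in[\ell/2,\ell],\qquad q=\frac{\zeta^4}{\xi^4}=1-\frac\tau\xi,\qquad Y_z^0=\frac{z^2}{2\ell_\xi^2}.
$$

Then $f_0=(3q-1)\xi^2$. Let $p(z)$ be the probability distribution on $\mathbb Z^2$ proportional to $e^{-Y_z^0}$. Its normalizing sum is at least $2\pi\ell_\xi^2$ (appendix B). With $\Phi(y)=e^{-y}-1+y\ge0$, every configuration therefore obeys

$$
\frac{\zeta^4}{2\pi\sigma^2}\,e^{-Y_z}\ge q\xi^2p(z)\big[1+Y_z^0-Y_z+\Phi(Y_z-Y_z^0)\big].\tag{5.3}
$$

The constant terms give $\sum_Ap(z)(1+Y_z^0)=2+O(\eta)$. The term $-Y_z$ is negative, so we may extend its sum to all $z$. It is quadratic in the field and is evaluated by (3.1). Appendix B shows that

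$$
\frac1{\ell_\xi^2}\sum_zp(z)\,\omega_k(z)\le\frac{\lambda_k}{1+\ell^2\lambda_k/20}.\tag{5.4}
$$

It follows that

$$
q\xi^2\sum_zp(z)\langle\!\langle Y_z\rangle\!\rangle\le\frac1{2N}\sum_k(1-a_k)\lambda_k\langle|r_k|^2\rangle,\qquad a_k=1-\frac{q\,\hat h_k^2}{1+\ell^2\lambda_k/20}.\tag{5.5}
$$

The number $a_k$ is the fraction of the elastic energy of mode $k$ that the repulsion cannot cancel. It satisfies

$$
a_k\ge1-q,\qquad 1\le\frac1{a_k}\le1+\frac{20}{\ell^2\lambda_k},\qquad -\ln a_k\le\hat h_k^2\ln\Big(1+\frac{20}{\ell^2\lambda_k}\Big).\tag{5.6}
$$

The last bound uses the convexity of $-\ln(1-y)$.

### 5.3 The complete bound

We insert (3.3), (5.2), (5.3) and (5.5) into $Nf=S+\langle V\rangle-\tau\langle T\rangle$, and use $\lambda_k\langle|r_k|^2\rangle=\lambda_k|\langle r_k\rangle|^2+ds_k$. Since $\tau=(1-q)\xi$, the mean of mode $k$ contributes

$$
\frac{a_k}2\lambda_k|\langle r_k\rangle|^2-\tau\lambda_kX_k\cdot\langle r_k\rangle\ge\frac{1-q}2\,\lambda_k\Big(|\langle r_k\rangle-\xi X_k|^2-\xi^2|X_k|^2\Big).
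$$

The last term sums to at least $-(1-q)\xi^2N$. Together with the constant $2q\xi^2N$ from (5.3), this reproduces $Nf_0$.

The fluctuations of mode $k$ contribute

$$
\frac d2(a_ks_k-1-\ln s_k)=\frac d2\Psi(a_ks_k)+\frac d2\ln a_k .
$$

We split the integral of $\ln a_k$ at $\lambda_k=\ell^{-2}$. By (5.6) and (3.6),

$$
-\int_k\ln a_k\le\frac C{\ell^2}+\frac{40}{\ell^2}\int_k\frac{\hat h_k^2}{\lambda_k+\ell^{-2}}\le\frac{C\ln\sigma}{\ell^2}\le C\eta\zeta^2 .
$$

The result is

$$
f\ge f_0+\mathcal D_1+\mathcal D_2+\mathcal D_3-C\eta\zeta^2,\tag{5.7}
$$

with the three non-negative terms

$$
\mathcal D_1=q\xi^2\sum_{z\in A}p(z)\langle\!\langle\Phi(Y_z-Y_z^0)\rangle\!\rangle,
$$

$$
\mathcal D_2=\frac\tau{2\xi N}\sum_k\lambda_k|\langle r_k\rangle-\xi X_k|^2,\qquad \mathcal D_3=\frac d{2N}\sum_k\Psi(a_ks_k).
$$

Comparison with (4.2) proves (2.4). It also shows that

$$
\mathcal D_1+\mathcal D_2+\mathcal D_3\le C\eta\zeta^2 .\tag{5.8}
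$$

## 6 Geometry of the Membrane and Calculation of the Size Exponent

### 6.1 The force-extension curve

Let $\tau>0$. We have

$$
\|r-\xi X\|^2=\frac1N\sum_k\Big(|\langle r_k\rangle-\xi X_k|^2+\frac{ds_k}{\lambda_k}\Big).
$$

Here $\lambda_k\ge4/L^2$. By (3.4) and (5.6), $s_k\le(\xi/\tau)\big(2+2\Psi(a_ks_k)\big)$. The right-hand side is therefore at most

$$
C\,\frac\xi\tau\big[L^2(\mathcal D_2+\mathcal D_3)+\ln L\big],
$$

and (5.8) proves (2.5).

For $\tau\gg\eta\zeta$ the radius of gyration is thus $\xi L/\sqrt6$ to leading order, and (2.3) is the exact equation of state of the continuum theory. A phantom membrane has $\xi=\tau$, which vanishes with the tension. Here $\xi\to\zeta$ as $\tau/\zeta\to0$, so the continuum theory has a spontaneous extension.

### 6.2 Curvature

For the rest of section 6 we set $\tau=0$. Then $q=1$, $\xi=\zeta$, and $\langle r_k\rangle=0$ by symmetry. For any weights $c_k\ge0$, the triangle inequality together with (3.4) and (5.8) gives

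$$
\bigg|\Big(\frac1N\sum_kc_ks_k\Big)^{1/2}-\Big(\frac1N\sum_k\frac{c_k}{a_k}\Big)^{1/2}\bigg|^2\le C\eta\zeta^2\max_k\frac{c_k}{a_k}.\tag{6.1}
$$

Call a mode *slow* if $\lambda_k\le\ell^{-2}$, and *fast* otherwise. The slow modes make up a fraction $O(\ell^{-2})$ of all modes and obey $1/a_k\le21/(\ell^2\lambda_k)$. The fast modes obey $1/a_k\le21$. Let $w$ be the slow part of $r$, and define

$$
t_i=\nabla_iw/\zeta ,
$$

where $\nabla_i$ is the forward difference.

Choose $c_k=\lambda_k$ for slow modes and zero otherwise. Since $\ell^{-2}=\zeta^2/\sigma^2\le C\eta\zeta^2$, equation (6.1) yields

$$
\sum_{i,j}\|\nabla_i\nabla_jw\|^2=\frac dN\sum_{\rm slow}\lambda_ks_k\le C\frac{\eta\zeta^2}{\ell^2}.\tag{6.2}
$$

Summing along a lattice path, once and then twice, we find

$$
\|\delta_zt_i\|\le C\sqrt\eta\,\frac{|z|}\ell,\qquad \|\delta_zw-\zeta z_it_i\|\le C\sqrt\eta\,\sigma\frac{z^2}{\ell^2}.\tag{6.3}
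$$

To compare $w$ with $u$, choose $c_k=\hat h_k^2/\lambda_k$ for fast modes and $c_k=(1-\hat h_k)^2/\lambda_k$ for slow modes. By (3.6), $c_k/a_k\le C\ell^2$ and $\int_kc_k/a_k\le C\ln\sigma$.

To compare $w$ with $r$, choose $c_k=1/\lambda_k$ for fast modes and zero otherwise. Then $c_k/a_k\le C\ell^2$ and $\int_kc_k/a_k\le C\sigma^2$. These two choices give

$$
\|u-w\|^2\le C\eta\sigma^2,\qquad \|r-w\|^2\le C\sigma^2 .\tag{6.4}
$$

Equations (6.3) and (6.4) prove the last two bounds of (2.7).

### 6.3 The induced metric

By (3.3), (3.4) and (4.3), $N^{-1}\sum_{\rm slow}s_k\le C\zeta^2$, so that $\|t_i\|\le C$.

Consider the annulus $\ell\le|z|\le2\ell$, which lies in $A$. There (6.3) and (6.4) give $\|\delta_zu-\zeta z_it_i\|\le C\sqrt\eta\,\sigma$. By the Schwarz inequality,

$$
\Big\langle\!\Big\langle\Big|Y_z-\frac{|z_it_i|^2}{2\ell^2}\Big|\Big\rangle\!\Big\rangle\le C\sqrt\eta .
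$$

On the other hand, $|y|\le C\big(\sqrt{\Phi(y)}+\Phi(y)\big)$ for all real $y$. The bound on $\mathcal D_1$ thus implies $\sum_Ap(z)\langle\!\langle|Y_z-Y_z^0|\rangle\!\rangle\le C\sqrt\eta$. Put $E_{ij}=t_i\cdot t_j-\delta_{ij}$. Since $p(z)\ge c/\ell^2$ on the annulus, the two estimates combine to

$$
\Big\langle\!\Big\langle\ \ell^{-4}\!\!\sum_{\ell\le|z|\le2\ell}|z_iz_jE_{ij}|\ \Big\rangle\!\Big\rangle\le C\sqrt\eta .\tag{6.5}
$$

The expression inside the average is a norm on symmetric $2\times2$ matrices. As $\ell\to\infty$ it converges to the norm given by the corresponding integral, so it is at least $c\max|E_{ij}|$. This proves the first bound of (2.7).

### 6.4 The exponent $\nu$

By (3.1), $G$ is the sum of a slow and a fast part. For the slow part we use $\omega_k(z)=\sum_i2z_i^2(1-\cos k_i)+O(z^4\lambda_k^2)$. With (6.2) and (6.5),

$$
G_{\rm slow}=\zeta^2\sum_iz_i^2\|t_i\|^2+O\Big(\frac{\eta\zeta^2z^4}{\ell^2}\Big)=\zeta^2z^2\Big[1+O\big(\sqrt\eta+\eta z^2/\ell^2\big)\Big].
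$$

For the fast part we take $c_k=\omega_k(z)/\lambda_k$ on the fast modes in (6.1), so that $c_k/a_k\le C\ell^2$. By (5.6), replacing $1/a_k$ by $1$ changes $\int_kc_k/a_k$ by $O(1)$. So does replacing the sharp cutoff by a mass. Hence

$$
\int_k\frac{c_k}{a_k}=\int_k\frac{\omega_k(z)}{\lambda_k+\ell^{-2}}+O(1)=\sigma^2+O(\ln\sigma)\qquad(|z|\ge\ell/\sigma),
$$

where the last step uses (A.2). It follows that $G_{\rm fast}=d\sigma^2(1+O(\sqrt\eta))$, which completes the proof of (2.6).

We can now remove the cutoff. For every fixed $\mathbf x\ne0$ and $z/\ell\to\mathbf x$,

$$
\boxed{\;G_R(\mathbf x)=\lim_{b\to0}\frac{G(z)}{\sigma^2}=d+\mathbf x^2\;}\tag{6.6}
$$

independently of $v$. The constant term is the free propagator $|\mathbf x|^{2-D}$ at $D=2$. The effective exponent is

$$
\nu_{\rm eff}(\mathbf x)=\frac12\frac{\partial\ln G_R}{\partial\ln|\mathbf x|}=\frac{\mathbf x^2}{d+\mathbf x^2}.\tag{6.7}
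$$

It rises from the Gaussian value $0$ to $\nu=1$, with no intermediate plateau.

## 7 The Flat Phase at Fixed Coupling

At fixed $b$ and zero tension, the bounds above reach internal distances of order $\ell/\sqrt\eta$. We now go further by the usual low-temperature expansion. This section is not part of the proof.

### 7.1 Elastic constants

Section 5.1 identifies the interaction felt by the long wavelengths. Put $u=\sigma U$ and measure internal lengths in units of $\ell$. To leading order the effective Hamiltonian is $\sigma^2\mathcal E[U]$, where

$$
\mathcal E[U]=\frac12\int d^2x\,(\nabla U)^2+\frac1{2\pi}\int d^2x\,d^2y\;e^{-|U(x)-U(y)|^2/2}.
$$

This functional contains no parameter. The coupling enters only through the effective temperature $\sigma^{-2}=4\pi/\ln(1/b)$. Up to boundary terms, the decomposition (5.3) becomes the identity

$$
\mathcal E-2\,{\rm Area}=\frac12\int\frac{d^2k}{(2\pi)^2}\big(k^2-2+2e^{-k^2/2}\big)|U_k|^2+\int d^2x\,d^2z\;\frac{e^{-z^2/2}}{2\pi}\,\Phi\Big(\frac{|\delta_zU|^2-z^2}2\Big).
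$$

The kernel of the first term is positive for $k\ne0$ and starts as $k^4/4$. With the strain $e_{ij}=\frac12(\partial_iU\cdot\partial_jU-\delta_{ij})$, the density of the second term starts as $e_{ij}e_{ij}+\frac12e_{ii}^2$. Returning to lengths measured in the embedding space, we obtain a standard crystalline membrane with bending rigidity and Lamé coefficients

$$
\kappa=\frac{\sigma^2}4=\frac{\ln(1/b)}{16\pi},\qquad \mu_{\rm L}=\lambda_{\rm L}=1 .\tag{7.1}
$$

Its Young modulus is $Y=8/3$ and its Poisson ratio is $1/3$. As a check, the compression modulus $\mu_{\rm L}+\lambda_{\rm L}=2$ agrees with the proven equation of state (2.3).

### 7.2 Beyond the Ginzburg length

We use the following result of the theory of crystalline membranes [17]. At wave number $Q$, the effective rigidity is close to $\kappa$ for $Q\gg Q_G\sim\sqrt Y/\kappa$. For $Q\ll Q_G$ it grows as $\kappa(Q_G/Q)^{\eta_\kappa}$. The exponent $\eta_\kappa$ is positive, about $0.8$ for $d=3$ and $2/d$ for large $d$. Contacts between distant parts of the sheet are irrelevant in this phase [1].

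Here $Q_G\sim\sigma^{-2}$, which corresponds to an internal length $\ell\sigma$. The proven range $\ell/\sqrt\eta$ thus reaches the Ginzburg length up to a factor $\sqrt{\ln\sigma}$. The mean square tilt of an infinite membrane is

$$
(d-2)\int_{Q<1/\sigma}\frac{d^2Q}{(2\pi)^2}\frac1{\kappa(Q)\,Q^2}=\frac{d-2}{2\pi\kappa}\big[\ln\sigma+O(1)\big]\simeq4(d-2)\,\eta .\tag{7.2}
$$

It is finite and vanishes as $b\to0$. At this level of rigor, the membrane is therefore flat on all scales for every $d$ and all sufficiently small $b>0$.

### 7.3 Comparison with the two-loop extrapolations

| $d$ | 3 | 4 | 8 | 20 |
|---|---|---|---|---|
| Flory [2] | 4/5 | 2/3 | 2/5 | 2/11 |
| two loops [6], approximate | 0.85 | 0.7 | 0.44 | 0.20 |
| continuum limit at $D=2$, eq. (6.7) | 1 | 1 | 1 | 1 |

Our result does not question the two-loop coefficients near $\varepsilon=0$. It shows that their extrapolation to $\varepsilon=4$ does not describe the continuum limit taken at $D=2$. A crumpled fixed point may still exist at $D=2$ and attract lattice models with stronger coupling.

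### 7.4 Comparison with simulations

For $d=3$, equation (2.2) gives

$$
\zeta=b^{1/4}\,\big[2\ln(1/b)\big]^{-1/8}.
$$

The multiple-occupancy estimate of [12] amounts to the same powers of $b$ and of the logarithm. Our calculation proves this scaling and fixes its amplitude. Equation (7.1) also accounts for the persistence of flatness seen in [11, 12]. When $b$ decreases, more monomers overlap and the sheet thickens, so that its rigidity increases.

The asymptotic regime is approached only logarithmically: (7.1) gives $\kappa\approx0.3$ at $b=10^{-7}$. Sizable corrections to the amplitudes must be expected in simulations.

### 7.5 A conjecture for high dimensions

Our estimates are not uniform in $d$, and (7.2) indicates that the required $\ln(1/b)$ grows with $d$. There is thus no conflict with the crumpled phase reported for $d\ge5$ [13]. If that phase is asymptotic, we expect a phase transition as a function of $b$, with the flat phase on the side of *weaker* self-avoidance.

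## 8 Conclusions

We have solved the continuum limit of the self-avoiding membrane model at $D=2$. For every $d\ge2$ its equation of state is (2.3), its two-point function is $d+\mathbf x^2$, and its size exponent is $\nu=1$. At weak coupling, self-avoidance cancels the entropic tension of the network and leaves a bending rigidity that diverges as $b\to0$.

Two questions remain open. The first is a mathematical proof of $\nu=1$ at fixed $b$ and zero tension, where we have relied on the anomalous elasticity of the flat phase. The second is the phase diagram at intermediate coupling, in particular whether a crumpled phase occurs there for $d=3$.

## Appendix A: Lattice Propagators

We use the standard estimates [18]

$$
\rho(z)=\int_k\frac{\omega_k(z)}{\lambda_k}=\frac{\ln|z|}\pi+O(1),\qquad g(0)=\frac{\ln m}{2\pi}+O(1).\tag{A.1}
$$

Since $\ln m=\frac14\ln(1/b)+O(\ln\sigma)$, the second gives $2g(0)=\sigma^2(1+O(\eta))$.

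The massive propagator $M(z)=\int_k\cos(k\cdot z)/(\lambda_k+\ell^{-2})$ satisfies

$$
M(0)=\frac{\ln\ell}{2\pi}+O(1),\qquad 0\le M(z)\le C\ln\big(2+\ell/|z|\big).\tag{A.2}
$$

The second bound follows by integrating the heat kernel, which is at most $C/(t+z^2)$, against $e^{-t/\ell^2}$.

We now derive (3.6). For $|y|_\infty=m$,

$$
1-\cos k_1y_1\cos k_2y_2\le\sum_i(1-\cos k_iy_i)\le\tfrac12m^2\lambda_k .
$$

This proves the first bound, and hence $1-\hat h_k^2\le m^2\lambda_k$. Next, $1-\hat h_k=\lambda_k\hat g_k$, and the supports of $g$ and $h$ are disjoint. Therefore

$$
\int_k\frac{1-\hat h_k^2}{\lambda_k}=\int_k\hat g_k(1+\hat h_k)=g(0).
$$

It follows that

$$
\int_k\frac{\hat h_k^2}{\lambda_k+\ell^{-2}}=M(0)-g(0)+\int_k\frac{\ell^{-2}(1-\hat h_k^2)}{\lambda_k(\lambda_k+\ell^{-2})}\le\frac1{2\pi}\ln\frac\ell m+C+\frac{m^2}{\ell^2}M(0)\le C\ln\sigma .
$$

## Appendix B: The Gaussian Kernel

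Poisson summation gives

$$
\sum_ze^{-z^2/2\ell_\xi^2}\cos(k\cdot z)=2\pi\ell_\xi^2\,e^{-\ell_\xi^2k^2/2}\sum_{j\in\mathbb Z^2}e^{-2\pi^2\ell_\xi^2j^2}\cosh(2\pi\ell_\xi^2\,k\cdot j).
$$

At $k=0$ the left-hand side is thus at least $2\pi\ell_\xi^2$. Since $\cosh\ge1$, we also have $\sum_zp(z)\cos(k\cdot z)\ge e^{-\ell_\xi^2k^2/2}$. With $1-e^{-y}\le y/(1+y/2)$ for $y\ge0$,

$$
\frac1{\ell_\xi^2}\sum_zp(z)\,\omega_k(z)\le\Big(\frac1{k^2}+\frac{\ell_\xi^2}4\Big)^{-1}.
$$

On $0<y\le\pi/2$ one has $1/\sin^2y-1/y^2\le1-4/\pi^2<2/3$. Hence $\lambda_k\ge k^2/(1+k^2/6)$, that is, $1/k^2\ge1/\lambda_k-1/6$. Finally, $\ell_\xi^2/4-1/6\ge\ell^2/20$ for $\ell\ge4$. This proves (5.4).
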